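\documentclass[12pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Fpbar}{{\overline{\FF}_p}}
\newcommand{\Katz}{\mathrm{Katz}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cusps}{\mathrm{cusps}}
\newcommand{\cS}{\mathcal{S}}
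\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\om}{{\underline{\omega}}}
\newcommand{\pf}{{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm}\hfill$\Box$}

\begin{document}

\title{Exotic involutions\\ and non-liftable Katz modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ we construct a descending chain of finite index subgroups
of $\SL_2(\ZZ)$, with trivial intersection and good reduction at~$p$, along
which the space of Katz cusp forms of weight one over $\Fpbar$ has dimension
linear in the index. Over $\CC$ the growth is sublinear, so almost none of
these forms lift to characteristic zero. The forms come from an involution that
exists only modulo~$p$. The triviality of the intersection is proved with mixed
Tate motives. All but finitely many of the groups are non-congruence subgroups.
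\end{abstract}

\section{Introduction}

In \cite{E1} Edixhoven refined Serre's conjecture by admitting Katz modular
forms of weight one, and in \cite{W} Wiese proved this refinement for dihedral
representations. Some of Wiese's forms in characteristic~$2$ are not reductions
of classical forms of the same weight and level. Other non-liftable forms were
found by Mestre (see the appendix to \cite{E2}), Buzzard \cite{Bu} and
Schaeffer \cite{Sch}. Serre's conjecture is now a theorem \cite{KW}, but it
does not say how many such forms there are. Are they always rare, or can they
be as numerous as the forms of weight two?

Over the complex numbers, cusp forms of weight one are rare. Along any
descending chain of normal subgroups of finite index with trivial intersection,
their dimension divided by the index tends to zero. This limit formula, which
goes back to \cite{Ka}, \cite{DW} and \cite{Sa}, makes no use of congruence
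conditions. For congruence subgroups Duke \cite{Du} and Michel and Venkatesh
\cite{MV} even save a power of the level.

We prove that the limit formula fails in every positive characteristic. Good
reduction and Katz forms for subgroups of finite index are defined in
section~2.

\begin{thm}\label{main}
Let $p$ be a prime. There exist a place $v$ of $\Qbar$ above $p$ and
torsion-free subgroups $\Gamma_0 \supset \Gamma_1 \supset \dots$ of finite index
in $\SL_2(\ZZ)$, all normal in $\Gamma_0$ and of good reduction at~$v$, such
that $\bigcap_n \Gamma_n = \{1\}$ and
$$ \liminf_{n\to\infty}
\frac{\dim \cS_1(\Gamma_n,\Fpbar)_\Katz}{(\SL_2(\ZZ):\Gamma_n)} \ge c_p > 0,
\qquad
\lim_{n\to\infty}\frac{\dim \cS_1(\Gamma_n,\CC)}{(\SL_2(\ZZ):\Gamma_n)} = 0.$$
One can take $c_2=\frac1{1080}$, $c_3=\frac1{192}$, $c_p=\frac1{24(p-1)}$ for
$p\equiv 1 \bmod 4$, and $c_p=\frac1{48(p-1)}$ for the remaining primes.
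\end{thm}

Linear growth is the fastest possible. Indeed, by Clifford's theorem the
dimension in weight one is at most $(\SL_2(\ZZ):\Gamma_n)/48+1$. For
comparison, the dimension in weight two is at most
$(\SL_2(\ZZ):\Gamma_n)/24+1$. Thus for $p=5$ there are asymptotically at least
a quarter as many cusp forms of weight one as of weight two.

\begin{cor}\label{cormain}
Along the chain of theorem~\ref{main}, the forms that lift to characteristic
zero make up a subspace of $\cS_1(\Gamma_n,\Fpbar)_\Katz$ whose share of the
dimension tends to zero. If $\overline{Y}_n$ is the integral model at $v$ of
the compact modular curve of $\Gamma_n$, then the torsion submodule of
$H^1(\overline{Y}_n,\om(-\cusps))$ needs at least
$(c_p-o(1))\,(\SL_2(\ZZ):\Gamma_n)$ generators.
\end{cor}

The construction is easiest to describe for $p=5$. The curve
$X=\PP^1-\{0,\infty,\pm1,\pm i\}$ is a modular curve, and modulo a prime above
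$5$ its cusps become the six points of $\PP^1(\FF_5)$. The involution
$x\mapsto (x-3)/(x-1)$ permutes these six points in a way that no complex
M\"obius transformation does. Dividing by it gives a ramified double cover
$\varphi: X_{\overline{\FF}_5}\to C$, where $C$ is a line with three punctures.
We pull back a tower of covers of $C$ along $\varphi$ and lift the resulting
covers of $X$ to characteristic zero. The ramification of $\varphi$ leaves just
enough room for every holomorphic differential on a cover of $C$ to give a cusp
form of weight one on the corresponding cover of~$X$.

The main difficulty is to show that the groups so obtained have trivial
intersection. This would be false if $\varphi$ lifted to characteristic zero.
We prove in theorem~\ref{inj} that, for a generic place $v$, the
\emph{discrete} fundamental group of $X(\CC)$ embeds into the pro-$\ell$
fundamental group of the curve $C$ in characteristic~$p$. The Galois action on
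mixed Tate motives turns this into a statement about complex iterated
integrals, which can be proved directly.

Theorem~\ref{main} does not settle the question for congruence subgroups. We do
not know whether $\dim\cS_1(\Gamma_1(N),\Fpbar)_\Katz=o(N^2)$ for fixed $p$, and
we attach no Galois representations to our forms. The theorem does show that a
proof of such a bound has to use more than good reduction and the hyperbolic
geometry that suffices over~$\CC$.

The closest earlier result known to us is topological. Avramidi, Okun and
Schreve \cite{AOS} showed that mod~$p$ and rational Betti numbers can grow at
different rates in residual towers of right-angled Artin groups. Their method
is unrelated to ours. We rely on the motivic fundamental group of Deligne and
Goncharov \cite{De}, \cite{DG} and on a theorem of Soul\'e \cite{So}.
Lemma~\ref{dense} is known (see \cite{HM}), and lemma~\ref{iterated} is in the
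spirit of the results of Chen \cite{Ch} and Brudnyi \cite{Br} on paths with
vanishing iterated integrals. Avoiding countably many relations by a genericity
argument is a classical device, as in \cite{Ep}.

Section~2 introduces the modular curves and their involutions, and section~3
contains the injectivity theorem. Theorem~\ref{main} and its corollary are
proved in section~4. In section~5 we check that the groups are eventually
non-congruence.

\section{Exotic involutions}

We regard $\Qbar$ as a subfield of $\CC$. For a place $v$ of $\Qbar$ above $p$,
let $\cO_v$ be the valuation ring of its inertia field. This is a strictly
henselian discrete valuation ring with uniformiser $p$ and residue
field~$\Fpbar$.

Let $\Gamma\subset\SL_2(\ZZ)$ be torsion-free and of finite index, so that
$\Gamma\backslash\HH$ carries a natural elliptic curve. We say that $\Gamma$ has
\emph{good reduction at $v$} if this pair has a model $(Y,E)$ over $\cO_v$ with
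the following properties.
\begin{enumerate}[(i)]
\item $Y$ is the complement of finitely many disjoint sections, the cusps, in a
smooth proper curve $\overline{Y}$ over $\cO_v$.
\item $E$ is an elliptic curve over $Y$ with multiplicative reduction along the
cusps.
\item The map from $Y$ to the moduli stack of elliptic curves over $\cO_v$ is
finite \'etale.
\end{enumerate}
Such a model is unique, since it is a normalisation of the moduli stack. Let
$\om$ be the line bundle on $\overline{Y}$ of invariant differentials of the
semistable model of~$E$. For an $\cO_v$-algebra $R$ the space of \emph{Katz cusp
forms} of weight one is
$$\cS_1(\Gamma,R)_\Katz=H^0(\overline{Y}_R,\om(-\cusps)).$$
For $R=\CC$ this is the classical space. For $\Gamma_1(N)$ with $N\ge5$ prime to
$p$ it is the space used in \cite{E1} and \cite{W}.

We shall use Grothendieck's theorem on specialisation (\cite{SGA}, expos\'e
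XIII) in the following form. For $Y$ as in (i), the maximal prime-to-$p$
quotients of the fundamental groups of $Y_\Qbar$, $Y$ and $Y_\Fpbar$ are
canonically isomorphic. By Abhyankar's lemma, a Galois cover of $Y$ of degree
prime to $p$ again satisfies~(i). Hence, if $\Gamma$ has good reduction at $v$,
so does every normal subgroup of index prime to~$p$. Its bundle $\om$ is the
pull-back of that of~$\Gamma$.

\begin{defi}
Let $k\subset\Qbar$ be a number field and $\fp$ a prime of $k$ above $p$ with
residue field~$\FF$. Let $S\subset\PP^1(k)$ be a set of $2r\ge6$ points whose
reductions modulo $\fp$ are distinct, and let $\overline{S}$ be the set of these
reductions. An \emph{exotic involution} of $S$ is an element
$\iota\in\PGL_2(\FF)$ of order two which permutes $\overline{S}$ without fixed
points, such that the resulting permutation of $S$ is not induced by any
element of $\PGL_2(\CC)$.
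\end{defi}

\begin{lem}\label{base}
For every prime $p$ there exist $k$, $\fp$ and $S$ as in the definition, with
$\fp$ unramified over $p$, for which the following statements hold.
\begin{enumerate}[(a)]
\item There is a torsion-free subgroup $\Gamma\subset\SL_2(\ZZ)$ of index
$24(r-1)$ which has good reduction at every place $v$ above $\fp$, with model
$X=\PP^1-S$. The bundle $\om$ on $\PP^1$ has degree $r-1$.
\item The set $S$ has an exotic involution.
\end{enumerate}
One can take $r=6$ for $p=2$, $r=5$ for $p=3$, and $r=(p+1)/2$ for $p\ge5$.
\end{lem}

\pf
Suppose first that $p$ is odd. Put $q=9$ if $p=3$ and $q=p$ otherwise. We take
$k=\QQ(\mu_{q-1})$, any $\fp$ above $p$, and $S=\{0,\infty\}\cup\mu_{q-1}$. Then
$\overline{S}=\PP^1(\FF_q)$ and $2r=q+1$.

The Legendre family $y^2=z(z-1)(z-\lambda)$ makes $\PP^1-\{0,1,\infty\}$ finite
\'etale of degree $12$ over the moduli stack over $\ZZ[1/2]$ (see \cite{KM},
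section 2.2). We pull it back along $\lambda=x^{q-1}$. Then $X$ is finite
\'etale of degree $12(q-1)=24(r-1)$ over the stack. Thus
$X(\CC)=\Gamma\backslash\HH$ for a subgroup $\Gamma$ of that index, which is
isomorphic to the free group $\pi_1(X(\CC))$. The cubic is nodal at the finite
cusps. The substitution $z=x^{q-1}z'$, $y=x^{3(q-1)/2}y'$ gives a model that is
nodal at $\infty$, and $dz/y=x^{-(q-1)/2}dz'/y'$. Hence $\om$ has degree
$(q-1)/2=r-1$. This proves~(a).

Choose a non-square $\varepsilon\in\FF_q$, with $\varepsilon=3$ if $q=5$, and set
$$ b=1-\varepsilon, \qquad \iota(x)=\frac{x-b}{x-1}.$$
This is an involution. Its fixed points satisfy $(x-1)^2=\varepsilon$, so they do
not lie in $\overline{S}$. Let $\beta\in\mu_{q-1}-\{1\}$ be the lift of $b$. A
complex M\"obius transformation inducing the same permutation of $S$ exchanges
$1$ and $\infty$ and sends $0$ to $\beta$. It is therefore
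$(x-\beta)/(x-1)$. It has to send each $\zeta\in\mu_{q-1}-\{1,\beta\}$ to a root
of unity. This gives $|\zeta-\beta|=|\zeta-1|$, that is, $\zeta^2=\beta$. For
$q\ge7$ that is impossible, as there are at least four such $\zeta$. For $q=5$
it is impossible because $\beta=\pm i$ is not a square in $\mu_4$. This
proves~(b).

Now let $p=2$. The Hesse family $u_0^3+u_1^3+u_2^3=3t\,u_0u_1u_2$ identifies the
modular curve of $\Gamma(3)$ over $\ZZ[1/3,\mu_3]$ with the $t$-line minus
$\mu_3$. It is finite \'etale of degree $24$ over the moduli stack, the
reduction at its four cusps is multiplicative, and $\om$ has degree~$1$. We pull
it back along $t=1+x^5$. The new set of cusps is
$$S=\{0,\infty\}\cup\{x \mid x^{10}+3x^5+3=0\}.$$
Let $k$ be the splitting field of this polynomial and $\fp$ any prime above~$2$.
Modulo $2$ the polynomial equals $(x^{15}-1)/(x^5-1)$. So $\fp$ is unramified,
and $\overline{S}=\PP^1(\FF_{16})-\mu_5$ consists of $12$ distinct points. This
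gives (a) with $r=6$.

Choose $b\in\FF_{16}^*$ with $b^5\ne1$ and set
$$\iota(x)=\frac{x+b}{b^4x+1}.$$
The matrix has trace $0$ and determinant $1+b^5\neq0$, so $\iota$ is an
involution. If $x^4=x^{-1}$, then $\iota(x)^4=(1+b^4x)/(b+x)=\iota(x)^{-1}$. Hence
$\iota$ preserves $\mu_5$, and so also $\overline{S}$. Its only fixed point
satisfies $x^2=b^{-3}$ and thus lies in $\mu_5$.

The ten points of $S-\{0,\infty\}$ lie on the circle $|x|=3^{1/10}$. A complex
M\"obius transformation preserving $S$ maps this circle to a circle or line
that meets it in at least eight points. It therefore preserves the circle, and
with it the set $\{0,\infty\}$. Since $\iota(0)=b$, the involution is exotic.
\qed

\section{On fundamental groups}

In this section $S$ is any set with an exotic involution $\iota$, and
$X=\PP^1-S$. We also write $\iota$ for the permutation of $S$. Fix an odd prime
$\ell\ne p$. After adjoining to $k$ a root of unity of large order prime to
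$p$, we may choose a base point $x_0\in X(k)$ whose reduction is not
in~$\overline{S}$.

Let $\pi=\pi_1(X(\CC),x_0)$, a free group of rank $2r-1$. Its pro-$\ell$
completion $\pi^{(\ell)}$ is the pro-$\ell$ fundamental group of
$(X_\Qbar,x_0)$. The absolute Galois group $G_k$ acts on it.

Let $\varphi:\PP^1_\FF\to\PP^1_\FF$ be the quotient map by $\iota$. The set
$T=\varphi(\overline{S})$ has $r$ elements, and we put $C=\PP^1_\FF-T$. The
pro-$\ell$ fundamental group $\Pi$ of $C_\Fpbar$, based at the image of $x_0$,
is a free pro-$\ell$ group of rank $r-1$. For a place $v$ above $\fp$ we have
homomorphisms
$$\alpha_v:\ \pi\longrightarrow\pi^{(\ell)}
\xrightarrow{\ \spe_v\ }\pi_1^{(\ell)}(X_\Fpbar)
\xrightarrow{\ \varphi_*\ }\Pi,$$
where $\spe_v$ is the specialisation isomorphism.

The map $\varphi$ is unramified at the points of $\overline{S}$. On
abelianisations, $\varphi_*\circ\spe_v$ is therefore the map
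\begin{equation}\label{ab}
\ZZ_\ell(1)^S/\text{diagonal}\longrightarrow\ZZ_\ell(1)^T/\text{diagonal}
\end{equation}
that sends the factor of a point identically onto the factor of its image. In
particular $\varphi_*$ is surjective and $\alpha_v$ has dense image.

\begin{thm}\label{inj}
There is a place $v$ above $\fp$ for which $\alpha_v$ is injective.
\end{thm}

We first collect what we need about the unipotent fundamental group. Let $I$ be
the augmentation ideal of $\QQ[\pi]$ and
$$A_n=\Hom(\QQ[\pi]/I^{n+1},\QQ),\qquad H=\Hom(\pi,\QQ).$$
We view elements of $A_n$ as functions on $\pi$. The \emph{symbol} of $f\in A_n$
is the multilinear function
$(\gamma_1,\dots,\gamma_n)\mapsto f\big((\gamma_1-1)\cdots(\gamma_n-1)\big)$.
Since $\pi$ is free, the Magnus expansion shows that the symbol identifies
$A_n/A_{n-1}$ with $H^{\otimes n}$, and that $\bigcup_nA_n$ separates the
elements of~$\pi$. It also shows that $A_n\otimes\QQ_\ell$ is the space of
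continuous $\QQ_\ell$-valued functions on $\pi^{(\ell)}$ that kill the
$(n+1)$-st power of the augmentation ideal. In the same way, every element of
$\Hom(\Pi,\QQ_\ell)^{\otimes n}$ is the symbol of such a function on~$\Pi$.

Let $\Omega$ be the space of complex differentials on $\PP^1$ with at most simple
poles, all lying in~$S$. Integration identifies $\Omega$ with $H\otimes\CC$. We
use the following published results.
\begin{enumerate}[(M1)]
\item $A_n$ is the Betti realisation of a mixed Tate motive over $k$, with weight
filtration $W_{2j}=A_j$. Its $\ell$-adic realisation is $A_n\otimes\QQ_\ell$, with
the Galois action induced from that on $\pi^{(\ell)}$ (\cite{DG}, sections 3
and~4).
\item If $F$ is the Hodge filtration, then $F^j\cap W_{2j}\subset A_n\otimes\CC$ is
spanned by the iterated integrals
$\gamma\mapsto\int_\gamma\omega_1\cdots\omega_j$ with $\omega_i\in\Omega$. The
symbol of such an integral is $\omega_1\otimes\dots\otimes\omega_j$
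(\cite{Ch}, \cite{De}, \cite{DG}).
\item For $j\ge1$ the realisation map
$\Ext^1(\QQ(0),\QQ(j))\otimes\QQ_\ell\to H^1(G_k,\QQ_\ell(j))$ is injective. Here
$\Ext^1$ is taken in mixed Tate motives over $k$ and equals
$K_{2j-1}(k)\otimes\QQ$ (\cite{DG}, 1.6). For $j=1$ the injectivity is Kummer
theory, and for $j\ge2$ it is Soul\'e's theorem (\cite{So}, see also \cite{HM}).
\end{enumerate}

Fix $n\ge1$ and let $G\subset\GL(A_n)$ be the Tannaka group of the motive in (M1).
It preserves the filtration by the $A_j$. It acts on $A_j/A_{j-1}$ by $\chi^j$,
for a surjective character $\chi:G\to\GG_m$. The kernel $U$ of $\chi$ is
unipotent, so $G$ is connected and solvable. The group $G_k$ acts on
$A_n\otimes\QQ_\ell$ through $G(\QQ_\ell)$.

Two maximal tori of $G$ will be compared. The first is defined over $\CC$. The
grading by the spaces $F^j\cap W_{2j}$ is functorial on mixed Tate motives and
compatible with tensor products. It thus comes from a torus
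$\TT_\infty\subset G_\CC$ which $\chi$ maps isomorphically to $\GG_m$.

The second is defined over $\QQ_\ell$. Fix a place $v_0$ above $\fp$ and a
Frobenius element $\Frob\in G_k$ at $v_0$. It acts on $A_j/A_{j-1}$ by
$\lambda^j$, where $\lambda=(\#\FF)^{\pm1}$. These scalars are distinct, so $\Frob$
is diagonalisable. The Zariski closure of the group it generates is a torus
$\TT_\ell\subset G_{\QQ_\ell}$, and $\chi$ again maps it isomorphically to $\GG_m$.

\begin{lem}\label{dense}
Every open subgroup of $G_k$ has Zariski dense image in $G_{\QQ_\ell}$.
\end{lem}

\pf
As $G$ is connected, it suffices to treat $G_k$ itself. The Zariski closure $G'$
of its image contains $\TT_\ell$, so $G'=\TT_\ell\ltimes U'$ with $U'=G'\cap U$.
Suppose that $U'\ne U$. Since $U$ is nilpotent, $U'[U,U]\ne U$. Hence there is a
$\TT_\ell$-equivariant surjection from $U$ to a one-dimensional vector group
which kills $U'$. As $U$ lowers the weight, this vector group is $\QQ_\ell(j)$
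for some $j\ge1$. The surjection defines a non-zero class in
$H^1(G,\QQ(j))\otimes\QQ_\ell$ which vanishes on $G'$, and therefore on $G_k$. But
$H^1(G,\QQ(j))$ is a subspace of $\Ext^1(\QQ(0),\QQ(j))$, so this
contradicts~(M3).
\qed
\medskip

Let $V\subset H$ consist of the homomorphisms that take the same value on the
positive loops around $a$ and $\iota(a)$, for every $a\in S$. Then $V\otimes\CC$
corresponds to the space $\Omega^+\subset\Omega$ of differentials with equal
residues at $a$ and $\iota(a)$. By (\ref{ab}), $V\otimes\QQ_\ell$ is the pull-back of
$\Hom(\Pi,\QQ_\ell)$. The next lemma is the only place where we use that $\iota$
does not lift.

\begin{lem}\label{iterated}
Let $\gamma\in\pi$. If $\int_\gamma\omega_1\cdots\omega_n=0$ for all $n\ge1$ and all
$\omega_1,\dots,\omega_n\in\Omega^+$, then $\gamma=1$.
\end{lem}

\pf
Let $B_1,\dots,B_r$ be complex binary quadratic forms whose zero sets are the $r$
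pairs $\{a,\iota(a)\}$ in $S$. If they spanned a space of dimension two, each
pair would be a fibre of the map $B_1/B_2$ of degree two. The covering
involution of that map would then induce $\iota$ on $S$, which is excluded. So
the $B_i$ span all binary quadratic forms.

Put $u_i=B_i/B_1$, scaled so that $u_i(x_0)=1$. By the above, the $u_i$ generate
the coordinate ring of $\PP^1_\CC-\{B_1=0\}$. Hence the $u_i^{\pm1}$ generate
that of $X_\CC$. Every regular algebraic differential on $X_\CC$ is therefore a
linear combination of differentials $u\,du_i/u_i$, where $u$ is a Laurent
monomial in $u_1,\dots,u_r$. Note that $du/u\in\Omega^+$ for every such monomial.

Represent $\gamma$ by a smooth loop $[0,1]\to X(\CC)$. Let $\cC$ be the closure,
for the supremum norm on $[0,1]$, of the span of $1$ and of the functions
$$t\longmapsto\int_{\gamma|[0,t]}\omega_1\cdots\omega_n,
\qquad n\ge1,\ \omega_i\in\Omega^+.$$
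By the shuffle formula $\cC$ is a Banach algebra. By assumption every $f\in\cC$
satisfies $f(1)=f(0)$. For a regular differential $\eta$ on $X_\CC$ consider the
continuous operator
$$(J_\eta f)(t)=\int_0^t f\cdot\gamma^*\eta.$$
It preserves $\cC$ if $\eta\in\Omega^+$. For each Laurent monomial $u$, the
function $u\circ\gamma=\exp(J_{du/u}1)$ then lies in $\cC$. It follows that
$J_\eta$ preserves $\cC$ for $\eta=u\,du_i/u_i$, and so for every regular~$\eta$.

Applying these operators repeatedly to $1$, we see that all iterated integrals
of positive length of elements of $\Omega$ vanish on $\gamma$. By (M2), every
function in $\bigcup_nA_n$ takes the same value at $\gamma$ and at~$1$. Hence
$\gamma=1$.
\qed
\medskip

{\bf Proof of theorem \ref{inj}.}
Put $\psi=\varphi_*\circ\spe_{v_0}:\pi^{(\ell)}\to\Pi$. For $\sigma\in G_k$, transport
of structure identifies $\alpha_v$ at the place $v=v_0\circ\sigma$ with the map
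$\gamma\mapsto\psi(\sigma\gamma)$. For $\gamma\in\pi-\{1\}$ consider the closed set
$$Z_\gamma=\{\sigma\in G_k \mid \psi(\sigma\gamma)=1\}.$$
We show that it has empty interior. As $\pi$ is countable, Baire's theorem then
gives a $\sigma$ outside all the $Z_\gamma$, and the theorem follows.

By lemma~\ref{iterated} and multilinearity there are $n\ge1$ and
$w\in V^{\otimes n}$ such that the corresponding iterated integral $f_\infty$
satisfies $f_\infty(\gamma)\ne0$. We use the group $G$ belonging to this $n$. By
(M2), $f_\infty$ is the unique element of $A_n\otimes\CC$ with symbol $w$ on which
$\TT_\infty$ acts by $\chi^n$. Let $f_\ell$ be the unique element of
$A_n\otimes\QQ_\ell$ with symbol $w$ on which $\TT_\ell$ acts by $\chi^n$.

We claim that $f_\ell$ vanishes on the kernel of $\psi$. Let
$B\subset A_n\otimes\QQ_\ell$ be the subspace of functions that factor
through~$\psi$. The map $\varphi$ and the base points are defined over $\FF$, so the
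kernel of $\psi$ is stable under $\Frob$. Hence so is $B$. Since
$V\otimes\QQ_\ell$ is the pull-back of $\Hom(\Pi,\QQ_\ell)$, the space $B$ contains a
function with symbol $w$. The component of that function in the
$\lambda^n$-eigenspace of $\Frob$ is $f_\ell$, so $f_\ell\in B$. Moreover
$f_\ell(1)=0$, because evaluation at $1$ is invariant under $\Frob$ and
$\lambda^n\ne1$. This proves the claim.

Now consider the regular function
$$\Phi(g)=(g^{-1}f_\ell)(\gamma)$$
on $G_{\QQ_\ell}$. For $\sigma\in G_k$ we have $\Phi(\sigma)=f_\ell(\sigma\gamma)$, so
$\Phi$ vanishes on $Z_\gamma$.

To see that $\Phi$ is not zero, choose an embedding of fields $\QQ_\ell\to\CC$. The
maximal tori $\TT_\ell$ and $\TT_\infty$ of the connected solvable group $G_\CC$
satisfy $u\TT_\ell u^{-1}=\TT_\infty$ for some $u\in U(\CC)$. As $u$ does not change
symbols, $uf_\ell=f_\infty$. Therefore $\Phi(u^{-1})=f_\infty(\gamma)\ne0$.

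By lemma~\ref{dense}, $\Phi$ cannot vanish on a coset of an open subgroup of
$G_k$. So $Z_\gamma$ has empty interior.
\qed

\section{Proof of the main result}

We begin with the limit formula over $\CC$. It is well known, and we include the
short argument in the form that we need.

\begin{prop}\label{complex}
Let $\Gamma_0\subset\SL_2(\ZZ)$ be torsion-free of finite index, with all its
parabolic elements unipotent. Let $\Gamma_0\supset\Gamma_1\supset\dots$ be normal
subgroups of $\Gamma_0$ of finite index with trivial intersection. Then
$\dim\cS_1(\Gamma_n,\CC)/(\Gamma_0:\Gamma_n)$ tends to zero.
\end{prop}

\pf
Put $d\nu=y^{-2}dx\,dy$ and $\|f\|^2=\int_{\Gamma_n\backslash\HH}y|f|^2d\nu$. For an
orthonormal basis $(f_i)$ of $\cS_1(\Gamma_n,\CC)$ set
$$K_n(z)=\sum_i y|f_i(z)|^2=\sup_{\|f\|\le1}y|f(z)|^2.$$
This function is $\Gamma_0$-invariant, and the quotient in question equals
$\int_{\Gamma_0\backslash\HH}K_n\,d\nu$. It suffices to show that the $K_n$ are
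uniformly bounded and tend to zero pointwise.

Identify $\HH$ with the unit disc by a coordinate $w$ centred at $z$. Then
$y|f|^2=(1-|w|^2)|F(w)|^2$ for a holomorphic function $F$. If the disc $|w|<\rho$
injects into $\Gamma_n\backslash\HH$, the mean value inequality gives
$$\|f\|^2\ge 4\pi\log\frac1{1-\rho^2}\cdot|F(0)|^2.$$
For fixed $z$ one can let $\rho$ tend to $1$ with $n$, so $K_n(z)\to0$. The same
inequality bounds the $K_n$ uniformly on compact subsets of
$\Gamma_0\backslash\HH$.

Finally, move a given cusp to $\infty$ by an element of $\SL_2(\ZZ)$ and let $h$ be
its width for $\Gamma_n$. Write $f=\sum_{j\ge1}a_je^{2\pi ijz/h}$, and let $y\ge4$.
Integrating over the part of a period strip between the heights $y/4$ and $y/2$
gives
$$\|f\|^2\ge h\log2\sum_{j\ge1}|a_j|^2e^{-2\pi jy/h}.$$
Since $\sum_{j\ge1}e^{-2\pi jy/h}\le h/(2\pi y)$, the Cauchy--Schwarz inequality
yields $y|f(z)|^2\le\|f\|^2/(2\pi\log2)$. So the $K_n$ are also uniformly bounded
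near the cusps.
\qed
\medskip

{\bf Proof of theorem \ref{main}.}
Take $X$, $\Gamma$ and $\iota$ from lemma~\ref{base}, and identify $\Gamma$ with
$\pi$. Choose a prime $\ell\ge5$ different from $p$, and a place $v$ as in
theorem~\ref{inj}. From now on $X$ is considered over $\cO_v$.

We first construct one form of weight one on a cyclic cover of $X$. Put
$$\kappa=\frac{r-1}2\ \text{ if $p$ is odd},\qquad\kappa=\frac73\ \text{ if $p=2$},$$
and let $m\in\{1,2,3\}$ be the denominator of $\kappa$. In all cases $m$ is prime to
$p\ell$, and
$$\frac{r-2}2<\kappa\le\frac{r-1}2.$$
Fix $a\in S$ and let $c\in T$ be the image of its reduction. The $\QQ$-divisor
$$D=\kappa\,\big([a]+[\iota(a)]\big)+(r-1-2\kappa)\,[a]$$
on $\PP^1$ has degree $r-1=\deg\om$, and $mD$ is integral. On the special fibre we
have $D\ge\kappa\,\varphi^*[c]$.

Choose a section $e$ of $\om^{\otimes m}$ over $\cO_v$ with divisor $mD$. The $m$-th
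roots of $e$ in $\om$ form a cyclic \'etale cover $Y_0\to X$ of degree $m$. It is
totally ramified at $\iota(a)$, so its geometric fibres are connected. It belongs
to a normal subgroup $\Gamma_0$ of index $m$ in $\Gamma$. On $\overline{Y}_0$ the
tautological root $f_0$ is a section of $\om$ whose divisor is the pull-back
of~$D$.

Next we define the chain. Let $\Pi_0=\Pi$, and let $\Pi_{n+1}$ be the Frattini
subgroup of $\Pi_n$. These are open normal subgroups of $\Pi$ with trivial
intersection. Put
$$d_n=(\Pi:\Pi_n),\qquad\Gamma_n=\Gamma_0\cap\alpha_v^{-1}(\Pi_n).$$
By theorem~\ref{inj} the $\Gamma_n$ have trivial intersection. They are normal in
$\Gamma$. Their index in $\Gamma$ is $md_n$, because $\alpha_v$ has dense image and
$d_n$ is a power of $\ell$. So they have good reduction at $v$, and
\begin{equation}\label{index}
(\SL_2(\ZZ):\Gamma_n)=24(r-1)\,m\,d_n.
\end{equation}
The parabolic elements of $\Gamma$ are unipotent, since the reduction at the cusps
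is multiplicative. Hence proposition~\ref{complex} gives the assertion
over~$\CC$.

It remains to produce forms in characteristic $p$. Let $Y_n$ be the model of
$\Gamma_n\backslash\HH$. Let $C_n\to C_\Fpbar$ be the Galois cover with group
$\Pi/\Pi_n$, and $\overline{C}_n$ its smooth compactification. By the definition of
$\alpha_v$, the special fibre of $Y_n$ is the fibre product of $Y_{0,\Fpbar}$ and
$C_n$ over $C_\Fpbar$. We thus have a finite morphism
$$\varphi_n:\overline{Y}_{n,\Fpbar}\longrightarrow\overline{C}_n$$
lying over $\varphi$. It maps the cusps to the reduced divisor
$T_n=\overline{C}_n-C_n$.

Let $s_n$ be the degree of $T_n$ and $g_n$ the genus of $\overline{C}_n$. The tame
Hurwitz formula reads
$$2g_n-2+s_n=(r-2)\,d_n.$$
The group $\Pi/\Pi_n$ surjects onto $\Pi^{\mathrm{ab}}/\ell^n$, in which the inertia
group of each point of $T$ has order $\ell^n$. Hence $s_n\le r\,d_n/\ell^n$.

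Let $P_n$ be the pull-back of the divisor $[c]$ to $\overline{C}_n$. It has degree
$d_n$ and is supported on $T_n$. Consider the space
$$L_n=H^0\big(\overline{C}_n,\cO(\lceil\kappa P_n\rceil-T_n)\big),$$
where the coefficients of $\kappa P_n$ are rounded up. By the Riemann--Roch theorem,
\begin{equation}\label{rr}
\dim L_n\ge\kappa d_n-s_n+1-g_n=\Big(\kappa-\frac{r-2}2\Big)d_n-\frac{s_n}2.
\end{equation}
For non-zero $h\in L_n$ the $\QQ$-divisor $\dv(h)+\kappa P_n$ is effective, and its
coefficient at every point of $T_n$ is strictly positive. The inequality
$D\ge\kappa\,\varphi^*[c]$ gives, on $\overline{Y}_{n,\Fpbar}$,
$$\dv(f_0\cdot\varphi_n^*h)\ge\varphi_n^*\big(\dv(h)+\kappa P_n\big).$$
So $f_0\cdot\varphi_n^*h$ is a regular section of $\om$ that vanishes at every cusp.
We have obtained an injective linear map
$$L_n\longrightarrow\cS_1(\Gamma_n,\Fpbar)_\Katz,\qquad h\longmapsto f_0\cdot\varphi_n^*h.$$
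As $s_n/d_n\to0$, (\ref{index}) and (\ref{rr}) give the lower bound of the theorem
with
$$c_p=\frac{\kappa-(r-2)/2}{24(r-1)\,m}.$$
For $p=2$ this is $1/1080$. For odd $p$ it is $1/(24(q-1)m)$, with $q$ as in the
proof of lemma~\ref{base}. Here $m=1$ if $q\equiv1\bmod4$ and $m=2$ otherwise.
These are the stated values.
\qed
\medskip

{\bf Proof of corollary \ref{cormain}.}
Multiplication by $p$ on $\om(-\cusps)$ gives the exact sequence
$$0\to\cS_1(\Gamma_n,\cO_v)_\Katz\otimes\Fpbar\to\cS_1(\Gamma_n,\Fpbar)_\Katz
\to H^1(\overline{Y}_n,\om(-\cusps))[p]\to0.$$
The first term is the space of liftable forms. By flat base change it does not
grow when $\cO_v$ is replaced by a finite extension, and its dimension is
$\dim\cS_1(\Gamma_n,\CC)$. Both assertions now follow from theorem~\ref{main}.
\qed

\section{A non-congruence result}

We close by verifying the limitation mentioned in the introduction.

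\begin{prop}
For all large $n$ the group $\Gamma_n$ constructed in section~4 is not a
congruence subgroup.
\end{prop}

\pf
Otherwise all the $\Gamma_n$ are congruence subgroups, since they are nested. As
$\Gamma_0/\Gamma_n\cong\Pi/\Pi_n$, the closure of $\Gamma_0$ in
$\SL_2(\widehat{\ZZ})$ then maps continuously onto $\Pi$. This closure contains an
open subgroup $\prod_tK_t$, indexed by the primes $t$, in which each $K_t$ is
either $\SL_2(\ZZ_t)$ or an open pro-$t$ subgroup of it. Each $K_t$ is
topologically generated by pro-$t$ groups, so it has trivial image in $\Pi$ for
$t\ne\ell$. Hence the image of $K_\ell$ is open, and $\Pi$ is a compact $\ell$-adic
Lie group. The open subgroups of such a group have a bounded number of
generators. But $\Pi_n$ is free of rank $1+(r-2)d_n$, which tends to infinity.
\qed

\begin{thebibliography}{SGA1}

\bibitem[AOS]{AOS} G.~Avramidi, B.~Okun, K.~Schreve, \emph{Mod $p$ and torsion
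homology growth in nonpositive curvature}, Invent. Math. 226 (2021).

\bibitem[Br]{Br} A.~Brudnyi, \emph{On the center problem for ordinary differential
equations}, Amer. J. Math. 128 (2006).

\bibitem[Bu]{Bu} K.~Buzzard, \emph{Computing weight one modular forms over $\CC$ and
$\Fpbar$}, in: Computations with modular forms, Springer, 2014.

\bibitem[Ch]{Ch} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc.
83 (1977).

\bibitem[DW]{DW} D.~DeGeorge, N.~Wallach, \emph{Limit formulas for multiplicities in
$L^2(\Gamma\backslash G)$}, Ann. of Math. 107 (1978).

\bibitem[De]{De} P.~Deligne, \emph{Le groupe fondamental de la droite projective
moins trois points}, in: Galois groups over $\QQ$, MSRI Publ. 16, 1989.

\bibitem[DG]{DG} P.~Deligne, A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de
Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[Du]{Du} W.~Duke, \emph{The dimension of the space of cusp forms of weight
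one}, Internat. Math. Res. Notices (1995), no.~2.

\bibitem[E1]{E1} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular
forms}, Invent. Math. 109 (1992).

\bibitem[E2]{E2} B.~Edixhoven, \emph{Comparison of integral structures on spaces of
modular forms of weight two, and computation of spaces of forms mod $2$ of weight
one}, with appendices by J.-F.~Mestre and G.~Wiese, J. Inst. Math. Jussieu 5
(2006).

\bibitem[Ep]{Ep} D.~B.~A.~Epstein, \emph{Almost all subgroups of a Lie group are
free}, J. Algebra 19 (1971).

\bibitem[HM]{HM} R.~Hain, M.~Matsumoto, \emph{Tannakian fundamental groups associated
to Galois groups}, in: Galois groups and fundamental groups, MSRI Publ. 41, 2003.

\bibitem[KM]{KM} N.~Katz, B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann.
of Math. Studies 108, 1985.

\bibitem[Ka]{Ka} D.~Kazhdan, \emph{On arithmetic varieties}, in: Lie groups and their
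representations (Budapest, 1971), Halsted, 1975.

\bibitem[KW]{KW} C.~Khare, J.-P.~Wintenberger, \emph{Serre's modularity conjecture I,
II}, Invent. Math. 178 (2009).

\bibitem[MV]{MV} P.~Michel, A.~Venkatesh, \emph{On the dimension of the space of cusp
forms associated to $2$-dimensional complex Galois representations}, Int. Math.
Res. Not. (2002), no.~38.

\bibitem[Sa]{Sa} G.~Savin, \emph{Limit multiplicities of cusp forms}, Invent. Math. 95
(1989).

\bibitem[Sch]{Sch} G.~Schaeffer, \emph{Hecke stability and weight $1$ modular forms},
Math. Z. 281 (2015).

\bibitem[SGA1]{SGA} A.~Grothendieck, M.~Raynaud, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, 1971.

\bibitem[So]{So} C.~Soul\'e, \emph{On higher $p$-adic regulators}, in: Algebraic
$K$-theory, Evanston 1980, Lecture Notes in Math. 854, 1981.

\bibitem[W]{W} G.~Wiese, \emph{Dihedral Galois representations and Katz modular
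forms}, Doc. Math. 9 (2004).

\end{thebibliography}

\end{document}
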